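\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[left=1.4in,right=1.4in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\title[Growth Rates in Superlinear Volterra Equations]{A Short Proof of the Blow--up and Growth Rates for Superlinear Volterra Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 34K12, 34K25, 45J05.}
\keywords{Volterra equations, blow-up, growth rates, superlinear}

\begin{document}

\begin{abstract}
Appleby and Patterson found the exact growth rates of explosive and global solutions to superlinear Volterra integro--differential equations with continuous kernels. We prove both rates, together with the blow--up criterion, by one argument of about a page that uses no comparison equations. The key point is that the distant past contributes at most a constant multiple of the solution, and that the solution is negligible compared with its derivative. Their hypothesis that the nonlinearity preserves superexponential growth turns out to be unnecessary. Their results for forced equations follow as well.
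\end{abstract}

\maketitle

\section{Introduction}
We study how fast solutions grow in the problem
\begin{equation}\label{eq.main}
x'(t)=\int_0^t w(t-s)f(x(s))\,ds,\quad t\geq 0;\qquad x(0)>0.
\end{equation}
The standing hypothesis on the nonlinearity is
\begin{equation}\label{hyp.f}
f\in C((0,\infty);(0,\infty)),\quad f\text{ is asymptotically increasing},\quad \lim_{u\to\infty}\frac{f(u)}{u}=\infty,
\end{equation}
where the middle condition means that $f\sim\phi$ at infinity for some increasing function $\phi$. For the kernel we require
\begin{equation}\label{hyp.w}
w\in C([0,\infty);[0,\infty)),\qquad w(0)>0.
\end{equation}
We write $\bar F(u)=\int_0^u f(s)\,ds$. As in \cite{AP}, this integral is understood to be finite.

The basic questions are whether a solution explodes and how quickly it grows; see \cite{Roberts} for a survey. A general answer to the first is due to Brunner and Yang \cite{BY}. For the second, Roberts and Olmstead \cite{RO} computed blow--up rates for particular families of kernels and nonlinearities. Mydlarczyk \cite{Myd} obtained two--sided estimates for power kernels, and Evtukhov and Samoilenko \cite{ES} obtained exact asymptotics for ordinary differential equations with regularly varying nonlinearities. More recently, Ichida \cite{Ichida} has given blow--up criteria for equations with exponential kernels by reducing them to planar systems.

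The closest work to ours is that of Appleby and Patterson \cite{AP}. They showed that explosive solutions of \eqref{eq.main}, and also global solutions when $w$ is integrable, grow at the same implicit rate as solutions of $z''=w(0)f(z)$. Their theorems carry an additional hypothesis on $f$, recalled in Section~\ref{sec.rates}. Their proof, the only one we know, goes through five lemmas on equations with bounded delay and several comparison constructions.

We give a direct proof of these theorems, without the additional hypothesis. It rests on two estimates for the solution itself:
\begin{equation}\label{eq.idea}
\bar F(x)=O\big((x')^2\big),\qquad |x'-w(0)I|\leq \epsilon I+C_\epsilon x,\qquad\text{where } I(t)=\int_0^t f(x(s))\,ds.
\end{equation}
Since $f$ is superlinear, the first gives $x=o(x')$. The second then gives $x'\sim w(0)I$, and L'H\^opital's rule yields $x'\sim\sqrt{2w(0)\bar F(x)}$. The reasoning is the same for explosive and global solutions.

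Two ingredients come from \cite{AP}. The final use of L'H\^opital's rule appears in their proof of the explosive rate. They also estimate $\int f(z)z'$ by using the monotonicity of $z'$, for a convex comparison solution $z$ \cite[Lemma 3]{AP}. What we add is that \eqref{eq.idea} can be read off from the equation in a few lines, which makes the delay equations unnecessary. No result of \cite{AP} is assumed.

Sections~\ref{sec.blowup} and~\ref{sec.rates} state the blow--up criterion and the growth rates. Section~\ref{sec.forced} adds a forcing term, and Section~\ref{sec.examples} gives two examples. The proofs come last. The main results, Theorems~\ref{thm.criterion} and~\ref{thm.rates}, need only Section~\ref{sec.lemmas} and the first proof in Section~\ref{sec.proofs}.

\section{Blow--up Conditions}\label{sec.blowup}
By a solution we mean a positive $C^1$ solution on a maximal interval $[0,T)$, where $0<T\leq\infty$. We use the standard facts that such solutions exist and that, if $T<\infty$, a solution cannot stay in a compact subset of $(0,\infty)$ \cite[Chapter 12]{GLS}. All solutions in this paper satisfy $x\geq x(0)$, so they are unbounded when $T<\infty$. Uniqueness is not needed.

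\begin{definition}
A solution is \emph{global} if $T=\infty$. It \emph{blows up} if $T<\infty$ and $x(t)\to\infty$ as $t\to T^-$.
\end{definition}

\begin{theorem}\label{thm.criterion}
Let \eqref{hyp.f} and \eqref{hyp.w} hold. Every solution of \eqref{eq.main} blows up if
\begin{equation}\label{cond.finite}
\int_1^\infty\frac{du}{\sqrt{\bar F(u)}}<\infty,
\end{equation}
and every solution is global if
\begin{equation}\label{cond.infinite}
\int_1^\infty\frac{du}{\sqrt{\bar F(u)}}=\infty.
\end{equation}
\end{theorem}

The integral is the classical one of Keller and Osserman \cite{Keller,Osserman}. Theorem~\ref{thm.criterion} is proved in \cite[Section 2]{AP}, where it is also related to the criterion of \cite{BY}. Brunner and Yang estimate the times at which the solution crosses a geometric sequence of levels, while Appleby and Patterson compare it with solutions of $z'(t)=C\int_{t-\delta}^t f(z(s))\,ds$. Here the criterion is a by--product of the estimates that give the rates.

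\section{Growth Rates of Solutions}\label{sec.rates}
Following \cite{AP}, we measure growth by
\[
F_B(x)=\int_x^\infty\frac{du}{\sqrt{\bar F(u)}},\qquad F_U(x)=\int_1^x\frac{du}{\sqrt{\bar F(u)}}.
\]

\begin{theorem}\label{thm.rates}
Let \eqref{hyp.f} and \eqref{hyp.w} hold, and let $x$ be a solution of \eqref{eq.main}.
\begin{enumerate}[(i)]
\item If \eqref{cond.finite} holds, then $x$ blows up and
\begin{equation}\label{rate.B}
\lim_{t\to T^-}\frac{F_B(x(t))}{T-t}=\sqrt{2w(0)}.
\end{equation}
\item If \eqref{cond.infinite} holds and $w\in L^1(0,\infty)$, then $x$ is global and
\begin{equation}\label{rate.U}
\lim_{t\to\infty}\frac{F_U(x(t))}{t}=\sqrt{2w(0)}.
\end{equation}
\end{enumerate}
In both cases $x'(t)\sim\sqrt{2w(0)\bar F(x(t))}$ as $t\to T^-$.
\end{theorem}

The limits \eqref{rate.B} and \eqref{rate.U} are the main results of \cite[Section 3]{AP}. There it is also assumed that $f$ \emph{preserves superexponential growth}. This means that whenever a positive continuous function $\gamma$ tends to infinity and satisfies $\gamma(t-\epsilon)/\gamma(t)\to0$ for every $\epsilon>0$, the function $f\circ\gamma$ satisfies the same limits. This assumption does not follow from the others (Example~\ref{ex.flat}).

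Our method also allows a weaker condition on the kernel, which cannot be weakened further (Example~\ref{ex.kernel}).

\begin{proposition}\label{prop.laplace}
In Theorem~\ref{thm.rates}(ii), the condition $w\in L^1(0,\infty)$ may be replaced by
\begin{equation}\label{hyp.laplace}
\int_0^\infty e^{-\lambda t}w(t)\,dt<\infty\quad\text{for some }\lambda>0.
\end{equation}
\end{proposition}

Finally, we recover the result for $w(0)=0$ that is stated in \cite[Section 3]{AP}.

\begin{proposition}\label{prop.zero}
Let \eqref{hyp.f} and \eqref{cond.infinite} hold, and let $w$ be continuous, nonnegative and integrable with $w(0)=0$. Then every solution of \eqref{eq.main} is global, and $F_U(x(t))/t\to0$ as $t\to\infty$.
\end{proposition}

\section{Extensions to Perturbed Equations}\label{sec.forced}
Consider the forced problem
\begin{equation}\label{eq.forced}
x'(t)=h(t)+\int_0^t w(t-s)f(x(s))\,ds,\quad t\geq0;\qquad x(0)>0,
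\end{equation}
where
\begin{equation}\label{hyp.h}
h\in C([0,\infty);\mathbb R),\qquad H(t):=\int_0^t h(s)\,ds\geq0\quad\text{for all }t\geq0.
\end{equation}

\begin{theorem}\label{thm.forced}
Let \eqref{hyp.f}, \eqref{hyp.w} and \eqref{hyp.h} hold, and let $x$ be a solution of \eqref{eq.forced}. Under \eqref{cond.finite}, $x$ blows up and satisfies \eqref{rate.B}. Under \eqref{cond.infinite}, $x$ is global; if moreover $w\in L^1(0,\infty)$, then $x$ satisfies \eqref{rate.U} if and only if
\begin{equation}\label{cond.H}
\limsup_{t\to\infty}\frac{F_U(H(t))}{t}\leq\sqrt{2w(0)}.
\end{equation}
\end{theorem}

Here $F_U(0)$ may equal $-\infty$. Theorem~\ref{thm.forced} contains both theorems of \cite[Section 4]{AP}, and dispenses with their further conditions on $f$ and on $f(u)/u$.

\section{Examples}\label{sec.examples}
\begin{example}\label{ex.flat}
Put $f=n\,(n+1)!$ on $[n!,(n+1)!/2]$ for each $n\geq2$. Extend $f$ continuously, making it constant on $(0,2]$ and affine on the remaining gaps. Then $f$ is nondecreasing, and $2n\leq f(u)/u\leq(n+1)(n+2)$ on $[n!,(n+1)!]$. Thus \eqref{hyp.f} holds. Also $\bar F(u)=O(u^2\log^2u)$, which gives \eqref{cond.infinite}. Theorem~\ref{thm.rates}(ii) therefore applies for every integrable kernel satisfying \eqref{hyp.w}.

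However, $f$ does not preserve superexponential growth. Indeed, $\gamma(t)=\Gamma(t+1)$ satisfies $\gamma(n+\frac12)\sim\sqrt n\,n!$, so $f(\gamma(n))=f(\gamma(n+\frac12))$ for all large $n$.
\end{example}

\begin{example}\label{ex.kernel}
Let $w$ be any kernel that satisfies \eqref{hyp.w} but not \eqref{hyp.laplace}. We construct an $f$ for which \eqref{rate.U} fails. Integration by parts shows that $W(t)=\int_0^tw(s)\,ds$ has no exponential bound. So there are times $t_n\geq1$ such that $r_n=W(t_n)$ is strictly increasing and $\log r_n\geq nt_n$. Choose a continuous nondecreasing $L\geq1$ with $L(r_n)=n$, and let $f(u)=uL(u)$.

Since $\bar F(u)\leq nu^2$ for $u\leq r_n$, we have $F_U(r_n)\geq n^{-1/2}\log r_n\geq\sqrt n\,t_n$. Hence \eqref{hyp.f} and \eqref{cond.infinite} hold. A solution with $x(0)=1$ has $f(x)\geq1$, so $x'\geq W$ and $x(t_n+1)\geq r_n$. Consequently $F_U(x(t_n+1))/(t_n+1)\to\infty$.
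\end{example}

\section{Preliminary Results and Lemmas}\label{sec.lemmas}
Assume \eqref{hyp.f} and \eqref{hyp.w}, and let $x$ solve \eqref{eq.main}. All asymptotic statements refer to $t\to T^-$, whether $T$ is finite or not. Put
\[
a=w(0),\qquad g(t)=f(x(t)),\qquad I(t)=\int_0^tg(s)\,ds,\qquad W(t)=\int_0^tw(s)\,ds.
\]
Note that $W$ is nondecreasing and is positive on $(0,\infty)$. The equation and its integral read
\begin{equation}\label{eq.two}
x'(t)=\int_0^tw(u)g(t-u)\,du,\qquad x(t)=x(0)+\int_0^tW(u)g(t-u)\,du.
\end{equation}
In particular, $x$ is nondecreasing.

There is a constant $K$ such that $f(u)\leq Kf(v)$ whenever $x(0)\leq u\leq v$. For large $u$ this follows from asymptotic monotonicity. For bounded $u$ it holds because $f$ is locally bounded, and bounded away from zero, on $[x(0),\infty)$. Hence
\begin{equation}\label{eq.mono}
g(s)\leq Kg(t)\quad\text{and}\quad x'(s)\leq Kx'(t)\qquad\text{for }0\leq s\leq t<T,
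\end{equation}
where the second inequality follows by inserting $g(s-u)\leq Kg(t-u)$ in \eqref{eq.two}.

We have $x(t)\to\infty$. This holds by maximality if $T<\infty$, and because $x(t)\geq K^{-1}g(0)\int_0^tW(u)\,du$ if $T=\infty$. Since $f(u)/u\to\infty$, it follows that
\begin{equation}\label{eq.super}
x^2=o\big(\bar F(x)\big).
\end{equation}

\begin{lemma}\label{lem.energy}
We have $\bar F(x)=O\big((x')^2\big)$, and therefore $x=o(x')$.
\end{lemma}
\begin{proof}
The function $w+W$ has a lower bound $c>0$ on $[0,\infty)$: use $w$ near the origin and $W$ elsewhere. Adding the two identities in \eqref{eq.two} gives $cI\leq x'+x$. So, by \eqref{eq.mono},
\[
\bar F(x(t))-\bar F(x(0))=\int_0^tg(s)x'(s)\,ds\leq Kx'(t)I(t)\leq\frac Kc\big(2x'(t)^2+x(t)^2\big).
\]
The terms $\bar F(x(0))$ and $x(t)^2$ are $o(\bar F(x(t)))$, which proves the first claim. The second now follows from \eqref{eq.super}.
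\end{proof}

\begin{lemma}\label{lem.local}
If $\int_0^Tw(u)\,du<\infty$, then $x'\sim aI$.
\end{lemma}
\begin{proof}
Given $\epsilon\in(0,1)$, choose $\delta\in(0,T)$ with $|w-a|\leq\epsilon$ on $[0,\delta]$. For $\delta\leq t<T$,
\begin{equation}\label{eq.split}
|x'(t)-aI(t)|\leq\epsilon I(t)+aI(t-\delta)+\int_\delta^tw(u)g(t-u)\,du.
\end{equation}
By \eqref{eq.mono}, the last integral is at most $Kg(t-\delta)\int_0^Tw(u)\,du$. Restricting the second integral in \eqref{eq.two} to $[\delta,t]$ and to $[0,\delta]$ gives, respectively,
\begin{equation}\label{eq.past}
x(t)\geq W(\delta)I(t-\delta),\qquad x(t)\geq\frac{g(t-\delta)}{K}\int_0^\delta W(u)\,du.
\end{equation}
Thus the last two terms of \eqref{eq.split} are $O(x)$, and hence $o(x')$ by Lemma~\ref{lem.energy}. So $|x'-aI|\leq\epsilon(I+x')$ near $T$. As $\epsilon$ is arbitrary, $x'/I\to a$.
\end{proof}

\section{Proofs of Main Results}\label{sec.proofs}
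\begin{proof}[Proof of Theorems~\ref{thm.criterion} and~\ref{thm.rates}]
Let $p=x'/\sqrt{\bar F(x)}$. Since $x\to\infty$, substitution gives
\begin{equation}\label{eq.p}
\int_t^Tp(s)\,ds=\int_{x(t)}^\infty\frac{du}{\sqrt{\bar F(u)}},\qquad \int_0^tp(s)\,ds=F_U(x(t))-F_U(x(0)).
\end{equation}
Suppose that $T<\infty$ or $w\in L^1(0,\infty)$. Then $x'\sim aI$ by Lemma~\ref{lem.local}, and $I\to\infty$ because $x'\to\infty$ by Lemma~\ref{lem.energy}. L'H\^opital's rule gives
\begin{equation}\label{eq.hopital}
\lim_{t\to T^-}\frac{\bar F(x)}{I^2}=\lim_{t\to T^-}\frac{gx'}{2gI}=\frac a2,\qquad\text{so that}\qquad p^2=\Big(\frac{x'}{I}\Big)^2\frac{I^2}{\bar F(x)}\to2a.
\end{equation}

If $T<\infty$, the first identity in \eqref{eq.p} now gives \eqref{cond.finite}, and dividing it by $T-t$ gives \eqref{rate.B}. If $T=\infty$, then $\liminf p>0$ by Lemma~\ref{lem.energy}, whether or not $w$ is integrable, so the same identity gives \eqref{cond.infinite}. This proves Theorem~\ref{thm.criterion} and Theorem~\ref{thm.rates}(i). For part (ii), divide the second identity in \eqref{eq.p} by $t$ and use \eqref{eq.hopital}.
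\end{proof}

The main results are now proved, and we turn to the extensions.

\begin{proof}[Proof of Proposition~\ref{prop.laplace}]
Integrability was used only to show that the integral in \eqref{eq.split} is $O(x(t))$. By Lemma~\ref{lem.energy}, $e^{-\lambda t}x(t)$ is eventually increasing, so $x(s)\leq Ce^{-\lambda(t-s)}x(t)$ for $0\leq s\leq t$ and some constant $C$. For $\delta\leq u\leq t$, the second bound in \eqref{eq.past} at time $t-u+\delta$ gives
\[
g(t-u)\leq C'x(t-u+\delta)\leq CC'e^{\lambda\delta}e^{-\lambda u}x(t),
\]
with $C'$ independent of $t$ and $u$. Multiply by $w(u)$, integrate, and use \eqref{hyp.laplace}.
\end{proof}

The remaining two proofs use the standard comparison principle. Write $*$ for convolution on $[0,t]$. If $\phi$ is continuous and nondecreasing, and $y,z$ are positive and continuous on $[0,b)$, then
\begin{equation}\label{eq.compare}
y-W*\phi(y)<z-W*\phi(z)\ \text{ on }[0,b)\quad\Longrightarrow\quad y<z\ \text{ on }[0,b).
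\end{equation}
Indeed, $y(0)<z(0)$, and at a first point where $y=z$ we would have $W*\phi(y)\leq W*\phi(z)$, contrary to the hypothesis. We apply this with $\phi$ equal to
\[
f_-(u)=\min_{v\geq u}f(v)\qquad\text{or}\qquad f_+(u)=\max\{f(v):x(0)\leq v\leq\max(u,x(0))\}.
\]
These functions are positive, continuous, nondecreasing and asymptotic to $f$, and $f_-\leq f\leq f_+$ on $[x(0),\infty)$. Replacing $f$ by $f_\pm$ therefore preserves \eqref{hyp.f}, \eqref{cond.finite} and \eqref{cond.infinite}. Under \eqref{cond.infinite}, it replaces $F_U$ by an asymptotically equivalent function.

\begin{proof}[Proof of Proposition~\ref{prop.zero}]
Let $\epsilon>0$, and let $z$ solve \eqref{eq.main} with nonlinearity $f_+$, kernel $w(t)+\epsilon e^{-t}$ and $z(0)>x(0)$. By Theorem~\ref{thm.rates}, $z$ is global and $F_U(z(t))/t\to\sqrt{2\epsilon}$. Since
\[
x-W*f_+(x)\leq x(0)<z(0)\leq z-W*f_+(z),
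\]
\eqref{eq.compare} gives $x(0)\leq x<z$. So $x$ is global, and letting $\epsilon\to0$ gives the limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.forced}]
Integrating \eqref{eq.forced} gives $x=x(0)+H+W*f(x)\geq x(0)$. Define $a$, $g$ and $I$ as before.

Suppose that $T<\infty$. Then $x$ is unbounded, while $h$ and $w$ are bounded on $[0,T]$. Hence $x'=O(1+I)$, which forces $I\to\infty$. With $\epsilon$ and $\delta$ as in Lemma~\ref{lem.local},
\[
|x'(t)-aI(t)|\leq\epsilon I(t)+|h(t)|+\Big(a+\max_{[0,T]}w\Big)I(T-\delta)=\epsilon I(t)+O(1).
\]
Thus $x'\sim aI$. In particular $x$ is eventually increasing, so it blows up. Now \eqref{eq.p} and \eqref{eq.hopital} hold as before, and they give \eqref{cond.finite} and \eqref{rate.B}.

Suppose that $T=\infty$. Let $y$ solve \eqref{eq.main} with nonlinearity $f_-$ and $y(0)=x(0)/2$. Since $y-W*f_-(y)<x(0)\leq x-W*f_-(x)$, \eqref{eq.compare} gives $y<x$. So $y$ is global, and \eqref{cond.infinite} holds by Theorem~\ref{thm.criterion}. This proves every assertion except the final equivalence.

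Now let $T=\infty$ and $w\in L^1(0,\infty)$. As $H<x$, \eqref{rate.U} implies \eqref{cond.H}. Conversely, assume \eqref{cond.H}. Theorem~\ref{thm.rates} applied to $y$ gives $\liminf_{t\to\infty}F_U(x(t))/t\geq\sqrt{2a}$.

For the upper bound, fix $\mu>1$ and put $\theta=1-1/\mu$. Let $z$ solve \eqref{eq.main} with nonlinearity $f_+$, kernel $\mu w$ and $z(0)=1$. Then $z$ is global and $F_U(z(t))/t\to\sqrt{2\mu a}$. Since $F_U'(u)=o(1/u)$, we also have $F_U(\theta z(t)/2)/t\to\sqrt{2\mu a}$, so \eqref{cond.H} gives $H<\theta z/2$ eventually. Because $z$ increases to infinity, some translate $z_\tau=z(\cdot+\tau)$ with $\tau>0$ satisfies $x(0)+H<\theta z_\tau$ on all of $[0,\infty)$. The integrated equation for $z$ gives $\mu W*f_+(z_\tau)\leq z_\tau$, and therefore
\[
x-W*f_+(x)\leq x(0)+H<\theta z_\tau\leq z_\tau-W*f_+(z_\tau).
\]
By \eqref{eq.compare}, $x<z_\tau$. Hence $\limsup_{t\to\infty}F_U(x(t))/t\leq\sqrt{2\mu a}$, and letting $\mu\to1$ proves \eqref{rate.U}.
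\end{proof}

\end{document}
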